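# A one-stack sweep for minmax $k$-sink location on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Golin showed that the $k$-sink evacuation problem on a tree is solvable in polynomial time, with the stated bound $O(\max(k,\log n)\,kn\log^4 n)$. We give a short proof of the slightly better bound $O(k^2n\log^4 n)$. The feasibility test is one postorder sweep with a stack. Only $O(k)$ of its comparisons can fail, and binary search skips the rest. The proof covers every minmax monotone cost and treats sinks at vertices and on edges together.

## 1. The problem and the results

### Setting

We use the model of Chen and Golin [2]. Let $T=(V,E)$ be a tree with $n\ge2$ vertices, whose edges are regarded as closed segments. The set $X$ of allowed sink locations is $V$ in the *discrete* case and the set of all points of $T$ in the *continuous* case.

A *subtree* is a nonempty connected set $U\subseteq V$. Its *hull* consists of $U$ and the edges with both ends in $U$. A point $x\in X$ *touches* $U$ if it lies in $U$ or on an edge with an end in $U$. For such $x$, let $f(U,x)\in[0,\infty]$ be the cost of serving $U$ from $x$. (When $x\notin U$, this is written $f(U\cup\{x\},x)$ in [2].)

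The cost is *minmax monotone* if it has the following properties.

- **(A1) Set monotonicity.** If $W\subseteq U$ and $x$ touches $W$, then $f(W,x)\le f(U,x)$.
- **(A2) Path monotonicity.** If $uv$ is an edge with $u\in U$ and $v\notin U$, then $f(U,x)$ does not decrease as $x\in X$ moves from $u$ to $v$.
- **(A3) Max composition.** $f(U,x)$ is the maximum of $f(W,x)$ over the parts $W$ into which deleting the point $x$ splits $U$. It is $0$ if $U=\{x\}$.

A *solution* is a partition of $V$ into subtrees, called *blocks*, with a *centre* $x\in X$ in the hull of each block $U$. Its cost is the largest value $f(U,x)$. By (A2), allowing a centre on an edge that leaves its block would gain nothing. The problem is to find a cheapest solution with at most $k$ blocks.

We make the same computational assumptions as [2].

- An oracle computes $f(U,x)$, for a vertex $x\in U$, in time $t(|U|)$. The function $t$ is nondecreasing and satisfies $t(m)=\Omega(m)$, $t(m+1)=O(t(m))$ and $\sum_i t(m_i)=O(t(\sum_i m_i))$.
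- For an edge $e$ with both ends in $U$, the minimum of $f(U,\cdot)$ on $X\cap e$ is attained, and it and a minimiser can be found in time $O(t(n))$. In the discrete case this takes two oracle calls. In the continuous case it is the assumption of [2, §6].

In the *evacuation problem*, vertices have supplies, and edges have transit times and capacities. Here $f(U,x)$ is the least time in which a flow over time can bring all supplies of $U$ to $x$. Section 6 verifies the assumptions for this cost.

### Previous results

For one sink on a tree, Mamada, Uno, Makino and Fujishige [7] gave an $O(n\log^2n)$ evacuation algorithm. Chen and Golin [1] gave the first polynomial algorithm for general $k$, with time $O(k^2n\log^5n)$.

The best bounds I know are those stated in the arXiv paper [2], for both the discrete and the continuous case. They are $O(k\,t(n)\log n)$ for testing a given cost, and
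$$O\big(\max(k,\log n)\,k\,t(n)\log^2 n\big)$$
for optimisation. For evacuation this gives $O(\max(k,\log n)\,kn\log^4n)$, and one logarithm less for uniform capacities [2, Theorems 1–3]. The revised paper of Golin and Sandeep [3] quotes the optimisation theorem with the larger bound $O(\max(k\log k,\log n)\,k^2t(n)\log^2n)$. The results below imply both forms.

### Results

**Theorem 1.** *For every minmax monotone cost, in both the discrete and the continuous case:*

*(a) Given $\lambda\ge0$, one can find a solution with at most $k$ blocks and cost at most $\lambda$, or report that none exists, in time $O(k\,t(n)\log n)$.*

*(b) A cheapest solution with at most $k$ blocks can be found in time $O(k^2\,t(n)\log^2n)$.*

**Corollary 2.** *Discrete and continuous $k$-sink evacuation on trees can be solved in time $O(k^2n\log^4n)$, and in time $O(k^2n\log^3n)$ for uniform capacities.*

Section 7 also proves the fixed-sink result [2, Theorem 4], under weaker hypotheses.

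### What is new

The main contribution is the proof. The proof in [2] alternates two reduction rules, each justified by an exchange argument. It maintains a hub tree through a seven-case analysis, uses a centroid decomposition, and has three kinds of parametric-search step. Three observations replace these parts.

1. With a fixed root and postorder, the useful sinks form a stack, and only the top one needs to be tested.
2. The sweep yields disjoint regions, each of which must contain a centre of every solution within the cost bound. This proves optimality directly.
3. The next failing test can be found with $O(\log n)$ comparisons against $\lambda$. Ordinary parametric search then suffices, and the factor $\max(k,\log n)$ becomes $k$.

Several ideas are borrowed. Bottom-up greedy covering of trees is classical [5, 6], and parametric search is due to Megiddo [8]. Our sets $B(s,v)$ are the "bulk paths" of [2], and we assemble a partition from them as [2] does. Our pushes and pops correspond to its peaking and reaching criteria. Minimising over an edge, to avoid fixing the position of a sink, comes from [2, §6].

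No result of [1, 2] is used. The only results quoted without proof are the one-sink evacuation oracles in Section 6, which [2] also quotes.

## 2. Two consequences of the axioms

**Gluing.** *If an edge $e$ joins disjoint subtrees $L$ and $W$, and $y\in X\cap e$, then*
$$f(L\cup W,y)=\max\{f(L,y),f(W,y)\}.$$

This follows from (A3), because deleting $y$ splits $L\cup W$ into the parts of $L$ and the parts of $W$.

**Restriction.** *Let $W\subseteq U$ be subtrees and let $z$ touch $U$. If $y$ touches $W$ and lies on the shortest path from the hull of $W$ to $z$, then $f(W,y)\le f(U,z)$.*

If $z$ is in the hull of $W$, this is (A1). Otherwise write the path as $w_0,w_1,\dots,w_m,w_{m+1}=z$, where $w_0\in W$ and $w_0,\dots,w_m$ are consecutive vertices of $U$. Put $W_i=W\cup\{w_1,\dots,w_i\}$. By (A1) and (A2),
$$f(W_{i-1},w_i)\le f(W_i,w_i)\le f(W_i,w_{i+1})\qquad(1\le i\le m).$$
Hence $f(W,y)\le f(W_0,w_1)\le f(W_m,z)\le f(U,z)$.

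## 3. The sweep

Fix a finite $\lambda\ge0$. Root $T$ at any vertex $r$ and fix a postorder. For $v\ne r$, let $p(v)$ be the parent of $v$, and let $e_v$ be the edge joining them. A point is *below* $v$ if its path to $r$ contains $v$. In particular, $v$ is below itself. Let $T_v$ be the set of vertices below $v$.

The sweep *marks* some vertices and *pushes* some others on a stack. Informally, a marked vertex has to be served together with its parent. Pushing $s$ opens a sink at or just above $s$. Popping $s$ records that this sink can reach no higher.

For a vertex $s$ below $v$, let $B(s,v)$ be the smallest set that contains the vertices of the $s$–$v$ path and every marked child of each of its members. This is a subtree of $T_v$, and it depends only on the marks strictly below $v$. Write $B(v)=B(v,v)$, and define
$$a(s,v)=\min_{y\in X\cap e_s}f(B(s,v),y)\quad(s\ne v),\qquad\quad b(v)=f(B(v),p(v)),$$
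with $b(r)=\infty$.

> **Sweep.** Start with an empty stack and no marks. For each vertex $v$ in postorder:
>
> 1. While the stack is nonempty, its top $s$ is below $v$, and $a(s,v)>\lambda$, pop $s$.
> 2. If now no stack entry is below $v$, then mark $v$ if $b(v)\le\lambda$, and push $v$ otherwise.
>
> Reject as soon as $k+1$ pushes have been made. Accept if this never happens.

The vertices strictly below $v$ come immediately before $v$ in postorder. So if any stack entry is below $v$, the top one is.

Deleting $v$ splits $B(v)$ into the sets $B(c)$ for the marked children $c$ of $v$. Each has $f(B(c),v)=b(c)\le\lambda$. By (A3),
$$f(B(v),v)\le\lambda. \tag{1}$$

## 4. Correctness

**Lemma 3.** *If the sweep accepts, there is a solution with at most $k$ blocks and cost at most $\lambda$. It can be recovered in time $O(k\,t(n))$.*

*Proof.* We show by induction that, for each unmarked $v$, the set $T_v$ can be partitioned into blocks of cost at most $\lambda$, each containing a pushed vertex.

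If $v$ was pushed, take the block $B(v)$ with centre $v$, using (1). Otherwise Step 1 at $v$ stopped at some $s$ with $a(s,v)\le\lambda$. Take the block $B(s,v)$, with a minimiser on $e_s$ as its centre.

In both cases the block contains all marked children of its members. The rest of $T_v$ is therefore a disjoint union of sets $T_c$ with $c$ unmarked, and induction applies to them.

The root is unmarked, and at most $k$ vertices were pushed, so we obtain at most $k$ blocks. If the sweep records $s$ at $v$, each block and its centre are found in time $O(t(n))$. ∎

**Lemma 4.** *Every solution of cost at most $\lambda$ has at least as many blocks as the sweep makes pushes.*

*Proof.* For a pushed vertex $s$, let $H_s$ consist of all points below $s$, together with the points $y\in X\cap e_s$ that satisfy $f(B(s),y)\le\lambda$. For $s=r$ this is the whole tree.

Since $b(s)>\lambda$, we have $p(s)\notin H_s$. Thus the vertices of $H_s$ are exactly those of $T_s$, and in the discrete case the reader may identify the two sets. If $s$ is strictly below a pushed vertex $v$, then all of $H_s$ is below $v$. If neither is below the other, then $H_s\cap H_v=\emptyset$. Hence the *zones*
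$$Z_v=H_v\setminus\bigcup\{H_s: s\text{ pushed and strictly below }v\}$$
of the pushed vertices are pairwise disjoint.

Fix a solution of cost at most $\lambda$. It suffices to show that every zone contains one of its centres. Suppose that $Z_v$ contains none.

**Claim.** *Let $u$ be a vertex of $Z_v$ that is marked or equal to $v$. Let $U$ be its block and $z$ the centre of $U$. Then $z$ is not below $u$. Consequently $u\ne r$ and $p(u)\in U$.*

We use induction in postorder. Suppose that $z$ is below $u$. Then $z\in H_v\setminus Z_v$, so $z\in H_s$ for some pushed $s$ strictly below $v$. Choose the highest such $s$. Since $z$ is below $u$ and $u\notin H_s$, the vertex $s$ is strictly below $u$.

When $u$ was marked or pushed, no stack entry was below it. So $s$ had been popped at some vertex $w$ on the path from $p(s)$ to $u$, and
$$a(s,w)>\lambda. \tag{2}$$

Put $W=B(p(s),w)$. We check that $W\subseteq U$. The vertices of the $p(s)$–$w$ path lie between $z$ and $u$, so they are in $U$. They are in $Z_v$ by the choice of $s$. The rest of $W$ is obtained by repeatedly adding marked children. A marked child of a vertex of $Z_v$ is not pushed, so it too is in $Z_v$. By induction it shares its parent's block. Thus $W\subseteq U$.

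Let $y=z$ if $z\in e_s$, and let $y=s$ otherwise. Then:

- $f(B(s),y)\le\lambda$, by (1) if $y=s$ and by the definition of $H_s$ otherwise;
- $f(W,y)\le f(U,z)\le\lambda$, by Restriction.

Since $s$ is unmarked, $B(s,w)$ is the disjoint union of $B(s)$ and $W$, joined by $e_s$. Gluing gives $f(B(s,w),y)\le\lambda$. This contradicts (2) and proves the Claim.

Now let $U$ be the block of $v$, with centre $z$. The vertices of $B(v)$ other than $v$ are marked and lie in $Z_v$. So the Claim shows that $B(v)\subseteq U$, that $v\ne r$, and that $z$ is not below $v$.

Let $y=z$ if $z\in e_v$, and let $y=p(v)$ otherwise. Restriction gives $f(B(v),y)\le\lambda$, so $y\in H_v$. Since $p(v)\notin H_v$, we have $y=z$. Thus $z$ lies in $H_v$ but not below $v$, so $z\in Z_v$. This is a contradiction. ∎

Call $\lambda$ *feasible* if some solution with at most $k$ blocks has cost at most $\lambda$. By Lemmas 3 and 4, the sweep accepts exactly when $\lambda$ is feasible.

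## 5. Running time

A *test* is a comparison of $a(s,v)$ or $b(v)$ with $\lambda$. It *fails* if the value exceeds $\lambda$. Every failure causes a pop or a push, so there are at most $2k+1$ failures.

**Lemma 5.** *The sweep can be carried out in time $O(k\,t(n)\log n)$, accessing $\lambda$ only through $O(k\log n)$ queries of the form "is $x\le\lambda$?".*

*Proof.* It suffices to advance from the start, or from just after a failure, to the next failure with $O(\log n)$ queries and $O(t(n)\log n)$ time.

Let $v_1,\dots,v_m$ be the unfinished vertices in postorder. After a pop, $v_1$ is the current vertex, and we are again at the start of Step 1. Let $s$ be the top of the stack, if there is one.

Pretend that no further test fails. Then the stack never changes, and each $v_i$ undergoes exactly one test.

- If $s$ is below $v_i$, the value tested is $x_i=a(s,v_i)$. Call $v_i$ an *$a$-vertex*.
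- Otherwise the value tested is $x_i=b(v_i)$, and $v_i$ is marked. Call $v_i$ a *$b$-vertex*.

We set all these tentative marks in time $O(n)$, without evaluating any $x_i$. The real sweep agrees with the pretended one until it meets the first $x_i>\lambda$. We find this index, or learn that there is none, by binary search on the nondecreasing sequence
$$M_j=\max(x_1,\dots,x_j).$$
We then keep only the marks made before $v_i$, and perform the pop or push.

It remains to compute one $M_j$ in time $O(t(n))$. Consider only $v_1,\dots,v_j$.

The $a$-vertices are successive ancestors of $s$. Their sets $B(s,v_i)$ increase, so their values do not decrease, by (A1). Only the last one has to be evaluated.

For a marked vertex $u\neq r$, (A1) and (A2) give
$$b(u)\le f\big(B(p(u)),p(u)\big)\le b(p(u)).$$
If one $b$-vertex is below another, all vertices on the path between them are $b$-vertices. The lower one therefore has no larger value. So we evaluate only those $b$-vertices whose parent is not a $b$-vertex among $v_1,\dots,v_j$. None of these is below another, so their sets $B(u)$ are pairwise disjoint. Building these sets takes time $O(n)$, and the oracle calls take time $\sum_u t(|B(u)|+1)=O(t(n))$. ∎

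**Proof of Theorem 1.** Part (a) follows from Lemmas 3–5. Part (b) is Megiddo's parametric search [8], which we spell out.

Note that $\infty$ is feasible. If $0$ is feasible, we are done. Otherwise run the procedure of Lemma 5 with $\lambda$ unspecified. Answer each query "is $x\le\lambda$?" with *yes* exactly when $x$ is infeasible. For finite $x$, part (a) decides this.

At any moment, let $\ell$ be the largest infeasible number among $0$ and the numbers queried so far. Let $h$ be the smallest feasible number among $\infty$ and those queried so far. Feasibility is monotone, so $\ell<h$. All answers given so far are correct for every $\lambda\in[\ell,h)$. The simulation is therefore always an initial part of a real run, and it ends after $O(k\log n)$ queries.

At the end, the simulation is the common run of all $\lambda\in[\ell,h)$. It rejects, because $\ell$ is infeasible. So every $\lambda<h$ is infeasible, while $h$ is feasible. Thus $h$ is the optimum.

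If $h$ is finite, part (a) returns an optimal solution. If $h=\infty$, any solution with at most $k$ blocks is optimal. The total time is $O(k\log n)\cdot O(k\,t(n)\log n)$. ∎

## 6. Evacuation: proof of Corollary 2

**Axioms.** For (A1), remove from a flow the supplies that start outside $W$. For (A2), stop the flow at the earlier of two points of the edge. For (A3), note that different parts reach $x$ along routes that share only $x$.

**Oracle.** We quote the following results. The least time needed to bring all supplies of an $m$-vertex tree to one given vertex can be computed in time $O(m\log^2m)$ [7]. If all capacities are equal, it can be computed in time $O(m\log m)$ [4, §2.2.5]. Both bounds satisfy the conditions on $t$.

**Minimising on an edge.** Let $e=uv$ have transit time $\tau$ and split $U$ into $L\ni u$ and $R\ni v$. Flow does not wait inside an edge. So at an interior point $y$, at transit time $\theta$ from $u$,
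$$f(U,y)=\max\{\,0,\ \ f(L,v)-(\tau-\theta),\ \ f(R,u)-\theta\,\}.$$
The term $0$ covers the case of no supply.

By Gluing and (A2), $f(U,u)$ and $f(U,v)$ are at most the limits of this expression at the respective ends of $e$. The minimum on $e$ is therefore attained at $u$, at $v$, or at an interior point where the two linear terms cross. Four oracle calls suffice to find it.

Theorem 1(b) now gives Corollary 2. ∎

## 7. Fixed sinks

Suppose a set $S\subseteq V$ of $k$ sinks is given. Each block must contain exactly one vertex of $S$, which is its centre. Chen and Golin [2, Theorem 4] state the following bound under (A1) and (A3). Our sweep needs only (A1).

**Theorem 6.** *If $f$ satisfies (A1), an optimal partition for $k$ given sinks can be found in time $O(k^2t(n)\log^2n)$.*

*Proof.* Set $f(U,s)=\infty$ whenever $U$ contains two vertices of $S$. This preserves (A1). For finite $\lambda$, process each $v$ in postorder as follows.

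1. Push $v$ if $v\in S$.
2. While the top $s$ is below $v$ and $f(B(s,v),s)>\lambda$, pop $s$.
3. Mark $v$ if no stack entry is below it.

Accept if $r$ is unmarked. In that case the induction of Lemma 3 partitions $V$ into sets $B(s,v)$ with centres $s$ and cost at most $\lambda$. Each has finite cost, so it contains exactly one sink.

Conversely, fix a partition of cost at most $\lambda$. We claim that no marked vertex has its centre below it, which implies that $r$ is unmarked. Otherwise let $u$ be the first counterexample in postorder, with centre $s$. Then $s$ was popped at some $w$ on the $s$–$u$ path. The block of $u$ contains this path. By the choice of $u$, every marked vertex strictly below $u$ shares its parent's block. So the block of $u$ contains $B(s,w)$. By (A1), $f(B(s,w),s)\le\lambda$, which contradicts the pop.

The stack changes at most $2k$ times. Between changes, the marks are predictable as in Lemma 5. The values tested are $f(B(s,v),s)$ for a single $s$ and successive ancestors $v$, and they do not decrease. Binary search therefore finds the next change with $O(\log n)$ oracle calls and queries. The parametric search of Section 5 completes the proof. ∎
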